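\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Recovering a hypergraph from one eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adjacency tensor of a $k$-uniform hypergraph on $n$ vertices has $n(k-1)^{n-1}$ eigenvalues. How many of them are needed to recover the hypergraph? Assuming the extended Riemann hypothesis, we prove that for each $k\geq3$ the answer is almost always one. The characteristic polynomial of almost every $k$-uniform hypergraph is a power of $\lambda$ times a polynomial irreducible over $\Q$, and any nonzero eigenvalue, for instance the spectral radius, determines the hypergraph among all those with at most $n$ vertices. Unconditionally, we prove that a random hypergraph has on average at most $1+o(1)$ eigenvectors of large support modulo an exponentially large prime, and that the number of edges together with polynomially many eigenvalues almost always determines it.
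\end{abstract}
\maketitle

\section{Introduction}

A tensor of order $m+1$ and dimension $n$ has $nm^{n-1}$ eigenvalues in the sense of Lim \cite{Lim} and Qi \cite{Qi}. The inverse eigenvalue problem asks for the tensors with a prescribed spectrum. Ye and Hu \cite{YH} showed that a generic multiset is a spectrum only when $m=1$, when $n=2$, or in three small formats. In the remaining formats the eigenvalues outnumber the parameters, so one expects them to identify the tensor. Galuppi, Gesmundo, Turatti and Venturello \cite{GGTV} proved that only finitely many symmetric tensors share a spectrum in the cases of binary forms of degree at least three and of ternary cubics, and conjectured this for all orders at least three.

For adjacency tensors of hypergraphs \cite{CD} the problem is arithmetic, since a statement about generic tensors need not apply to any tensor with entries in a fixed finite set. Bu, Zhou and Wei \cite{BZW} found special hypergraphs that are determined by their spectra, and constructions of mates for related notions of spectrum appear in \cite{AK,ACO}. For graphs, Haemers' conjecture predicts that almost every graph is determined by its spectrum (cf.\ \cite{vDH}). Koval and Kwan \cite{KK} found exponentially many such graphs, and Xiang \cite{Xiang} treats the generalized spectrum of a random graph.

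We show that in order at least three a single eigenvalue is typically enough. Throughout, $k=m+1\geq3$ is fixed, a \emph{$k$-graph} is a $k$-uniform hypergraph, and the \emph{random $k$-graph} is uniformly distributed among the $k$-graphs on $[n]$. We write $\chi_H$ for the characteristic polynomial of $H$ and $\rho(H)$ for its spectral radius. ERH is the Riemann hypothesis for Dedekind zeta functions, and w.h.p.\ means with probability tending to one as $n\to\infty$.

\begin{theorem}[One Eigenvalue Theorem]\label{thm:main}
Assume ERH. W.h.p.\ the random $k$-graph $H$ has the following properties.
\begin{enumerate}[\rm(i)]
\item The polynomial $\chi_H$ is a power of $\lambda$ times a polynomial irreducible over $\Q$.
\item Every $k$-graph with at most $n$ vertices that shares a nonzero eigenvalue with $H$ is isomorphic to $H$.
\end{enumerate}
In particular, $H$ is determined by $n$ and $\rho(H)$.
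\end{theorem}

\begin{proof}
Let $g$ be the minimal polynomial of $\rho(H)$. By Proposition~\ref{prop:orbit}, $\chi_H=\lambda^ag^b$ for some $a,b$, and $b=1$ by Lemma~\ref{lem:top}. Let $H'$ be as in (ii), and add isolated vertices until it has $n$ vertices. Then $g$ divides $\chi_{H'}$, and so does $\lambda^a$ by Proposition~\ref{prop:zero}. Hence $\chi_{H'}=\chi_H$. This polynomial determines the number of edges (Section~\ref{sec:eig}), so Theorem~\ref{thm:rigid} below gives $H'\cong H$. As $H$ has no isolated vertex w.h.p., no vertices were added.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigid}
There is a constant $s=s(k)$ such that w.h.p.\ the random $k$-graph $H$ has the following property. If a $k$-graph $H'$ on $[n]$ has as many edges as $H$, and has the same eigenvalues with multiplicities in the half-plane $\Re\lambda\geq(1-s/n)\rho(H)$, then $H'\cong H$. There are only $n^{O(1)}$ such eigenvalues.
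\end{theorem}

Theorem~\ref{thm:rigid} is unconditional. ERH is used only for the prime ideal theorem in the proof of Proposition~\ref{prop:orbit}. The preprint \cite{ERH} claims a proof of ERH; we have not verified it, and we keep ERH as a hypothesis.

The strategy of deducing irreducibility from a count of roots modulo primes is due to Breuillard and Varj\'u \cite{BV}. It was applied to random matrices by Eberhard \cite{Eb} and by Ferber, Jain, Sah and Sawhney \cite{FJSS}. Here the degree is exponential in $n$ while the number of random bits is polynomial, so the primes must be exponentially large. We handle them in Section~\ref{sec:modp} by a sum--product argument in the dual numbers, and draw the consequences in Section~\ref{sec:irr}. In Section~\ref{sec:top} we show that the eigenvalues near $\rho(H)$ are the values of one holomorphic function at vectors of roots of unity. In Section~\ref{sec:rec} we recover $H$ from the unlabelled list of these values.

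\section{Preliminaries}

The integer $n$ is always large. Implied constants, and small constants $c>0$, may depend on $k$ and on any other parameter that has been fixed. We put $x^T=\prod_{i\in T}x_i$ and $\partial_T=\prod_{i\in T}\partial_i$. The coordinatewise product is denoted by $\circ$ and the all-ones vector by $\one$.

\subsection{Eigenvalues of hypergraphs}\label{sec:eig}
We identify a $k$-graph $H$ with the multilinear form $f=f_H=\sum_ea_ex^e$, where $e$ runs over the $k$-subsets of $[n]$ and $a_e\in\{0,1\}$. The eigenvalue equations of its adjacency tensor are
\begin{equation}\label{eq:eig}
\partial_if(x)=\lambda x_i^m\qquad(i\in[n]).
\end{equation}
Eigenvectors are regarded as points of $\mathbb P^{n-1}$. The resultant of \eqref{eq:eig}, taken monic in $\lambda$, is $\chi_H\in\mathbb Z[\lambda]$. Its coefficient of codegree $k$ is $-k^{k-2}m^{n-k}$ times the number of edges. The largest modulus of an eigenvalue is
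\[
\rho(H)=\max_{0\neq x\geq0}\ kf(x)\Big/\sum_ix_i^k .
\]
It is an eigenvalue, it has a positive eigenvector if $H$ is connected, and no other eigenvalue has one. See \cite{CD} for these facts.

An eigenvector is \emph{nondegenerate} if the Jacobian of \eqref{eq:eig} in $(x,\lambda)$ has rank $n$ there.

\begin{lemma}\label{lem:mult}
The multiplicity of an eigenvalue is at least the number of its nondegenerate eigenvectors. Equality holds if all its eigenvectors are nondegenerate.
\end{lemma}

\begin{proof}
A generic tensor has simple eigenvalues with one eigenvector each \cite{HY}. So the multiplicity of $\lambda$ is the number of eigenpairs of a generic nearby tensor with eigenvalue near $\lambda$. Each nondegenerate eigenpair continues uniquely under perturbation. If all are nondegenerate, compactness of $\mathbb P^{n-1}$ shows that no others arise.
\end{proof}

\subsection{Tools}
Put $\ee_p(t)=\exp(2\pi\mathrm it/p)$, and let $jA$ denote a $j$-fold sumset. Besides textbook inequalities (see \cite{TV}), we use the following results.
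\begin{enumerate}[(F1)]
\item If $u,v\in\Fp$ are independent with atoms at most $\alpha,\beta$, then $|\E\,\ee_p(uv)|\leq(p\alpha\beta)^{1/2}$. This follows from Cauchy--Schwarz and Parseval.
\item If $Y\subseteq\Fp$ and $|Y|>1$, then $|3YY-3YY|\geq\frac12\min(|Y|^2,p-1)$ \cite[Section 3]{GK}.
\item If $|A+D|\leq L|D|$, then $L$ translates of $D-D$ cover $A$ (Ruzsa, see \cite{TV}).
\item A random vector $Z\in\mathbb R^M$ lies in a given cube of side $\varepsilon$ with probability $O_M\big(\varepsilon^M\int_{\|\theta\|_\infty\leq1/\varepsilon}|\E\,\ee^{\mathrm i\theta\cdot Z}|\,d\theta\big)$ (Esseen, see \cite{TV}).
\item A polynomial $R$ of degree $D$ in independent uniform signs satisfies $\|R\|_q=O_{D,q}(\|R\|_2)$ \cite{OD}.
\item Let $V$ be cut out by $O(n)$ integer polynomials of degree at most $k$ in $O(n)$ variables, with coefficients of size $\ee^{O(n)}$. Then the degrees of the components of $V$ sum to $\ee^{O(n)}$. If $V$ is finite, its points have logarithmic Weil height $\ee^{O(n)}$. These are the B\'ezout and arithmetic B\'ezout inequalities \cite{KPS}.
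\item Under ERH, a number field $F$ has $\operatorname{Li}(t)+O\big(\sqrt t\,(\log|\operatorname{disc}F|+[F:\Q]\log t)\big)$ prime ideals of norm at most $t$, with an absolute implied constant \cite[Th\'eor\`eme 4]{Serre}.
\item The adjacency matrix $A$ of the random graph on $[n]$ is singular with probability at most $2\exp(-n^c)$. Indeed, \cite[Theorem 1.2]{Ver} gives this bound for a random symmetric sign matrix of size $n+1$ with unit diagonal. After conjugating by signs to make the first row positive, the Schur complement of the first entry is distributed as $-2A$.
\end{enumerate}

\section{Eigenvectors modulo a prime}\label{sec:modp}

\subsection{Basics}
Fix $C\geq1$ and let $p$ be a prime with $n\leq\log p\leq Cn$. Call an eigenvector \emph{wide} if it has at least $n/3$ nonzero coordinates. Let $N_p(H)$ be the number of wide eigenvectors of $H$ over $\Fp$.

\begin{proposition}\label{prop:modp}
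The random $k$-graph satisfies $\E N_p(H)\leq1+O(2^n/p)$.
\end{proposition}

Let $R=\Fp[\epsilon]/(\epsilon^2)$. For $X=x+\epsilon\eta\in R$ put $\bar X=x$ and $\tau(X)=\eta$. The \emph{fibres} of a subset of $R$ are those of the map $X\mapsto\bar X$. For $t\in\Fp$ let $\|t\|$ be the distance from $t/p$ to $\mathbb Z$. For $X\in(R^\times)^n$ define
\[
\cE(X)=\sum_{|e|=k}\|\tau(X^e)\|^2,\qquad Z_n=\sum_{X\in(R^\times)^n\setminus\Fp^n}\ee^{-4\cE(X)}.
\]

\begin{lemma}\label{lem:Z}
We have $Z_n\leq p^{n-2}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:modp}, given the lemma]
For $X=x+\epsilon\eta$ we have $\eta\cdot\nabla f(x)=\sum_ea_e\tau(X^e)$. Also $|\cos(\pi t/p)|\leq\ee^{-4\|t\|^2}$. By Fourier inversion, $\nabla f(x)$ takes any given value with probability at most $p^{-n}\sum_\eta\ee^{-4\cE(x+\epsilon\eta)}$. Sum over $\lambda\in\Fp$ and $x\in(\Fp^\times)^n$, and divide by $p-1$. This bounds the expected number of eigenvectors with full support by $1+O(1/p)$.

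Now fix a support $S$ of size $s$ with $n/3\leq s<n$, and a vertex $v\notin S$. The equations indexed by $S$ involve only edges inside $S$. They are independent of the equation $\sum_{T\subseteq S}a_{T\cup v}x^T=0$ indexed by $v$; let $q(x)$ be its probability. By the Schwartz--Zippel lemma, the mean of $q$ on $\Fp^S$ is at most $m/p+2^{-\binom sm}=O(1/p)$. Lemma~\ref{lem:Z} applies to $s$ with $3C$ in place of $C$. So $S$ contributes at most $2p^{-s}(\sum_xq(x)+Z_s)=O(1/p)$.
\end{proof}

\subsection{Sums and products of dual numbers}
We call $\cA\subseteq R^\times$ a \emph{$(K,M)$-box} if $|\bar\cA|\leq KM$ and every fibre of $\cA$ has at most $Kp/M$ elements. The next proof adapts the multiplier argument of Katz and Tao (cf.\ \cite{BKT}).

\begin{lemma}\label{lem:line}
There is an absolute constant $c_0>0$ with the following property. Let $2\leq K\leq M^{c_0}$ and $M\leq p$. Let $\nu$ be a probability measure on a $(K,M)$-box $\cA$ with atoms at most $K/p$. Suppose that $\E\|\tau(V_0U_1U_2U_3)\|\leq c_0$ for some $V_0\in R^\times$, where the $U_i$ are independent with law $\nu$. Then $\nu(\Fp U_0)\geq1/2$ for some $U_0\in R^\times$.
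\end{lemma}

\begin{proof}
Put $\delta=c_0^{1/3}$. The function $N(V)=\E\|\tau(V_0U_1V)\|$ on $R$ is even and subadditive. Let $S=\{V:N(V)\leq\delta\}$. If $N(V)\leq1/20$, then $|\E\,\ee_p(\tau(V_0U_1V))|\geq1/2$. The pairing $(U,V)\mapsto\tau(V_0UV)$ is nondegenerate, so Parseval gives $|jS|\leq4Kp$ for $j\leq1/(20\delta)$.

Let $G$ be the set of $U\in\cA$ with $\nu(U^{-1}S)\geq3/4$. Markov's inequality gives $\nu(G)\geq1-4\delta^2\geq1/2$. Fix $U_0\in G$. A subset of $\cA$ of measure at least $1/2$ has at least $p/(2K)$ elements. It therefore has a projection of size at least $M/(2K^2)$ and a fibre of size at least $p/(2K^2M)$. These bounds hold for $S$, which contains a dilate of such a set. For any sets $P,Q$, the size of $P+Q$ is at least $|\bar P|$ times that of any fibre of $Q$. Hence, for $j+1\leq1/(20\delta)$,
\begin{equation}\label{eq:box}
|j\bar S|\leq8K^3M,\qquad\text{and each fibre of $jS$ has at most $8K^3p/M$ elements}.
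\end{equation}

Call $V\in R$ a \emph{$j$-multiplier} if $K^j$ translates of $jS$ cover $VS$. Sums and differences of two $j$-multipliers are $2j$-multipliers, and products are $(j^2+j)$-multipliers. For $U\in G$, the set $D=U^{-1}S\cap U_0^{-1}S$ has measure at least $1/2$. Thus $|U_0^{-1}S+D|\leq|2S|\leq8K^2|D|$. Since $D-D\subseteq U^{-1}(2S)$, (F3) shows that $U/U_0$ is a $5$-multiplier.

Put $Y_0=G/U_0$, $Y_{i+1}=3Y_iY_i-3Y_iY_i$ and $Y=Y_0\cup3Y_2$. Then $Y$ contains $0$ and $1$, and consists of $j_0$-multipliers for an absolute constant $j_0$. We take $c_0$ small in terms of $j_0$. Since $|\bar Y_0|\geq2\sqrt M$, (F2) and the Cauchy--Davenport theorem give $|\bar Y|\geq\min(M^2,p)$. The equation $a+vb=a'+vb'$ has at most $|\bar S|^2|\bar Y|+|\bar S|^4$ solutions with $a,b,a',b'\in\bar S$ and $v\in\bar Y$. By Cauchy--Schwarz and \eqref{eq:box}, some $v\in\bar Y$ satisfies
\[
\frac{\min(M^2,p)}{8K^4}\leq\tfrac12\min(|\bar S|^2,|\bar Y|)\leq|\bar S+v\bar S|\leq8K^{j_0+3}M .
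\]
It follows that $p\leq M^{1.1}$ and $\bar Y=\Fp$.

Suppose that $Y+Y-Y$ contains $\epsilon\xi$ with $\xi\neq0$. The set $\epsilon\xi S$ has $|\bar S|$ elements, lies in one fibre, and is covered by $K^{3j_0}$ translates of $3j_0S$. Then \eqref{eq:box} gives $M/(2K^2)\leq8K^{3j_0+3}M^{0.1}$, which is false. Therefore $Y$ is the graph of an additive map $\Fp\to\Fp$. As $1\in Y$, we get $Y=\Fp$ and $G\subseteq\Fp U_0$.
\end{proof}

We convert this into a count, using conditioning to remove correlations as in \cite{RT}.

\begin{lemma}\label{lem:count}
There is $\gamma=\gamma(k,C)\in(0,1)$ with the following property. Let $n^{1/5}\leq M\leq p$, $K=M^\gamma$ and $n/2\leq s\leq n$. Let $\cA$ be a $(K,M)$-box and $X_0\in R^\times\setminus\Fp$. Then at most $(p/K)^s$ tuples $X\in\cA^s$ satisfy
\[
\operatorname*{avg}_{|e|=k}\|\tau(X^e)\|+\operatorname*{avg}_{|T|=m}\|\tau(X_0X^T)\|\leq n^{-1/3},
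\]
where $e$ and $T$ run over subsets of $[s]$.
\end{lemma}

\begin{proof}
Suppose not, and let $X$ be uniform among these tuples. Its coordinates are exchangeable. Let $h_i$ be the entropy of $X_{i+1}$ given $X_1,\dots,X_i$. The $h_i$ are nonincreasing, are at most $\log(K^2p)$, and have mean at least $\log(p/K)$. Hence $h_i\geq\log(p/K^4)$ for $i\leq s/2$. Some $i\leq s/2-k$ therefore satisfies $h_i-h_{i+k}=O(n^{-1}\log K)=O(\gamma)$.

Condition on $X_1,\dots,X_i$. Let $\nu$ be the conditional law of $X_{i+1}$, and let $U_1,\dots,U_k$ be independent with law $\nu$. The relative entropy of the conditional law of $(X_{i+1},\dots,X_{i+k})$ with respect to $\nu^{\otimes k}$ has expectation $\sum_{0\leq l<k}(h_i-h_{i+l})=O(\gamma)$. By the inequalities of Pinsker and Markov, we can fix $X_1,\dots,X_i$ so that $\nu$ has entropy at least $\log(K^2p)-18\log K$ and
\begin{equation}\label{eq:small}
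\E\|\tau(U_1\cdots U_k)\|+\E\|\tau(X_0U_2\cdots U_k)\|=O(\sqrt\gamma).
\end{equation}
If the atoms larger than $K^{36}/p$ have total mass $\theta$, the entropy is at most $\log2+\log(K^2p)-38\theta\log K$. So $\theta\leq1/2$. We condition $\nu$ on the other atoms, which preserves \eqref{eq:small}.

For small $\gamma$, Lemma~\ref{lem:line} applies with $K^{37}$ in place of $K$ and with a suitable value of $U_4\cdots U_k$ as $V_0$. Conditioning again, we may assume that $U_a=u_a(1+\epsilon\ell)$ for a fixed $\ell\in\Fp$, where the $u_a\in\Fp^\times$ have atoms at most $p^{-3/4}$. Write $X_0=x_0(1+\epsilon\ell_0)$ with $\ell_0\neq0$. The two values of $\tau$ in \eqref{eq:small} are
\[
k\ell\,u_1\cdots u_k\qquad\text{and}\qquad x_0(\ell_0+m\ell)\,u_2\cdots u_k .
\]
One of the two coefficients is nonzero. Since $m\geq2$, (F1) shows that the corresponding expectation in \eqref{eq:small} is at least $1/7$. This is a contradiction for small $\gamma$.
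\end{proof}

\subsection{Proof of Lemma~\ref{lem:Z}}
Call $X$ \emph{tame} if $\sum_{e\ni j}\|\tau(X^e)\|^2\leq2\log p$ for every $j$. We will show that the tame terms of $Z_n$ sum to at most $p^n\ee^{-cn\log n}$. This suffices. Indeed, deleting a coordinate at which tameness fails then gives
\[
p^{-n}Z_n\leq\ee^{-cn\log n}+np^{-7}\big(1+p^{-(n-1)}Z_{n-1}\big).
\]
We iterate this down to $\lceil n/2\rceil$, with $2C$ in place of $C$, and finish with the trivial bound $Z_l\leq p^{2l}$.

For $B\subseteq[n]$ and $x_B\in(\Fp^\times)^B$ define
\[
w_B(\xi)=\exp\Big(-\tfrac12\sum_{T\subseteq B,\,|T|=m}\|\xi x^T\|^2\Big),\qquad \ee^{-h(B)}=\frac1p\sum_{\xi\in\Fp}w_B(\xi).
\]
Then $h$ increases with $B$ and lies in $[0,\log p]$. Put $\Gamma=20C/\gamma$. Let $\mathcal U_B$ be the set of $u\in\Fp^\times$ such that adjoining a new coordinate equal to $u$ increases $h$ by at most $\Gamma$. We claim that there is a constant $b_0$ such that
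\begin{equation}\label{eq:container}
|\mathcal U_B|\leq b_0\ee^{h(B)}\qquad\text{whenever }|B|\geq b_0 .
\end{equation}
Choose $\xi$ with law proportional to $w_B$, so that its atoms are at most $\ee^{h(B)}/p$. Independently choose $u\in\mathcal U_B$ and an $(m-1)$-set $T\subseteq B$ uniformly. Jensen's inequality gives $\ee^{-\Gamma}\leq\E\exp(-\frac12|B|\,\|\xi ux^T\|^2)$. For all large $|B|$, the function $\exp(-\frac12|B|\operatorname{dist}(t,\mathbb Z)^2)$ lies below one fixed trigonometric polynomial of mean at most $\ee^{-\Gamma}/2$. Applying (F1) to its nonconstant terms yields $\ee^{-\Gamma}/2=O\big((\ee^{h(B)}/|\mathcal U_B|)^{1/2}\big)$, which proves \eqref{eq:container}.

Given $X=x+\epsilon\eta$, we select $B$ greedily, in the manner of \cite{KW}. Start with $B=[b_0]$. If some $i\notin B$ has $x_i\notin\mathcal U_B$, add the first such $i$ and call this step a jump. If there is none, add the first unused index when $|B|<\sqrt n$, and stop otherwise. Write $h=h(B)$ and $M=\ee^h$ for the final $B$. There are at most $h/\Gamma$ jumps, so $\sqrt n\leq|B|\leq\sqrt n+1+h/\Gamma\leq n/10$. H\"older's inequality gives
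\[
p/M\leq\sum_\xi\exp(-\tfrac12|B|\,\|\xi\|^2)=O(pn^{-1/4}),
\]
so $M\geq n^{1/5}$. By \eqref{eq:container}, the number of possible pairs $(B,x_B)$ with given $|B|$ and $\lceil h\rceil$ is at most
\begin{equation}\label{eq:finger}
(2n)^{|B|}\,p^{\,b_0+\lceil h\rceil/\Gamma}\,(b_0\ee^{\lceil h\rceil})^{\sqrt n}\leq\exp\big((C/\Gamma+o(1))nh\big).
\end{equation}

Fix such a pair. Fix also $\eta_B$, an index $j$ with $\eta_j\neq0$, and $X_0=X_j$; there are at most $np^{|B|+2}$ choices. Let $I_0=[n]\setminus(B\cup\{j\})$, and for $U\in R^\times$ put
\[
W(U)=\exp\Big(-2\sum_{T\subseteq B,\,|T|=m}\|\tau(UX^T)\|^2\Big).
\]
Then $\ee^{-4\cE(X)}\leq\prod_{i\in I_0}W(X_i)^2$, and $x_i\in\mathcal U_B$ for all $i\in I_0$. If $U$ maximizes $W$ on its fibre, the triangle inequality gives $W(U+\epsilon\xi)\leq w_B(\xi)$. So $W$ has sum at most $p/M$ on each fibre, and at most $b_0p$ on all fibres over $\mathcal U_B$.

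With $K=M^\gamma$, it follows that $\cA=\{U:\bar U\in\mathcal U_B,\ W(U)\geq1/K\}$ is a $(K,M)$-box. The sum of $W^2$ over the other points above $\mathcal U_B$ is at most $b_0p/K$. Fix the set $I=\{i\in I_0:X_i\in\cA\}$. If $|I|<n/2$, the sum over $X_{I_0}$ is at most $(b_0p)^{|I_0|}K^{-0.3n}$. If $|I|\geq n/2$, tameness and $k\geq3$ show that both averages in Lemma~\ref{lem:count} are $O(n^{-1/2})$ for the tuple $X_I$. The sum is then at most $(b_0p/K)^{|I_0|}$.

Together with \eqref{eq:finger}, this bounds the tame terms with given $|B|$ and $\lceil h\rceil$ by
\[
p^n\exp\big((C/\Gamma-0.3\gamma+o(1))nh\big).
\]
There are $O(n^2)$ choices of $|B|$ and $\lceil h\rceil$, and $h\geq\frac15\log n$. The required bound follows. \qed

\section{Irreducibility}\label{sec:irr}

\subsection{The nonzero eigenvalues}

\begin{lemma}\label{lem:sparse}
With probability at least $1-\ee^{-cn}$, no complex eigenvector of the random $k$-graph has support of size $s$ with $m\leq s\leq n/3$.
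\end{lemma}

\begin{proof}
Fix a support $S$ of size $s$. The $n-s$ independent forms $\sum_{T\subseteq S}a_{T\cup v}x^T$, for $v\notin S$, must have a common zero in the torus $(\C^\times)^S$. By the Erd\H{o}s--Littlewood--Offord inequality, each vanishes at a given point of the torus with probability at most $\theta=\min(1/2,m/\sqrt s)$.

Give an irreducible subvariety $V$ of the torus the weight $(2m/\theta)^{\dim V}\deg V$. When we cut $V$ by one of the forms, B\'ezout's inequality shows that the expected total weight of the components is at most $\theta+\theta/2$ times that of $V$. A common zero thus exists with probability at most $(2m/\theta)^s(3\theta/2)^{n-s}$. After multiplication by $\binom ns$, this is at most $(6m)^n\theta^{n/3}\leq2^{-n}$ once $s$ exceeds a constant. For bounded $s$ it is $n^{O(1)}(3/4)^n$.
\end{proof}

\begin{proposition}[One orbit]\label{prop:orbit}
Assume ERH. With probability at least $1-\ee^{-cn}$, the eigenvectors of the random $k$-graph with at least $m$ nonzero coordinates form a single Galois orbit, and their eigenvalues are nonzero. Every nonzero eigenvalue is then conjugate to $\rho(H)$.
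\end{proposition}

\begin{proof}
For $|S|\geq n/3$, the eigenvectors with support $S$ correspond to the points of an affine variety $V_S$ in the variables $\lambda$ and $x_i,y_i$ $(i\in S)$. It is defined by \eqref{eq:eig}, $x_{\min S}=1$ and $x_iy_i=1$. Call an algebraic point \emph{small} if its degree and logarithmic height are at most $\ee^{C_1n}$, for a large constant $C_1$. If $V_S$ is finite, its points are small by (F6).

If $V_S$ is infinite, it contains a curve of degree $\ee^{O(n)}$ on which some coordinate is nonconstant. This coordinate omits at most $\ee^{O(n)}$ values, namely its values at infinity. So we can set it equal to either of two integers of size $\ee^{O(n)}$ and keep a nonempty variety. Repeating this until the variety is finite, we obtain two small points that are not conjugate.

Let $r(H)$ be the smaller of $2$ and the number of Galois orbits of small points on all the $V_S$. If $r(H)=1$, the wide eigenvectors therefore form a single orbit.

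Choose $r(H)$ nonconjugate small points. The field $F$ generated by one of them has a primitive element of height $\ee^{O(n)}$, so $\log|\operatorname{disc}F|\leq\ee^{O(n)}$. Discard the rational primes above which some coordinate is not integral, or above which two distinct points of the chosen orbits become congruent. The height bounds show that only $\ee^{O(n)}$ primes are discarded. For each remaining $p$, the primes of degree one over $p$ in our fields give distinct wide eigenvectors over $\Fp$. Supports are preserved because $x_iy_i=1$. By (F7), for a large constant $C$ and every $H$,
\[
\operatorname*{avg}_{\ee^{Cn}/2<p\leq\ee^{Cn}}N_p(H)\geq r(H)-O(\ee^{-n}).
\]
Proposition~\ref{prop:modp} now gives $\E\,r(H)\leq1+\ee^{-cn}$.

Except with exponentially small probability $H$ is connected. It then has a positive eigenvector for $\rho(H)>0$, so $r(H)\geq1$. Thus $r(H)=1$ except with exponentially small probability, and Lemma~\ref{lem:sparse} gives the first assertion. The second follows because $\nabla f$ vanishes at vectors with fewer than $m$ nonzero coordinates.
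\end{proof}

\subsection{The zero eigenvalue}
For $|T|\leq m-1$, the \emph{link} $H_T$ is the $(k-|T|)$-graph on $[n]\setminus T$ with form $\partial_Tf$. Links of the random $k$-graph are again uniformly random. Apply Proposition~\ref{prop:orbit} to those of order at least three and (F8) to those of order two. Under ERH, a union bound shows that w.h.p.
\begin{equation}\label{eq:links}
\nabla f_{H_T}\text{ has no zero with at least $m-|T|$ nonzero coordinates, for any }|T|\leq m-1.
\end{equation}

\begin{proposition}\label{prop:zero}
Suppose that $H$ satisfies \eqref{eq:links} and that $0$ is a root of $\chi_H$ of multiplicity $a$. Then $\lambda^a$ divides $\chi_{H'}$ for every $k$-graph $H'$ on $[n]$.
\end{proposition}

\begin{proof}
Suppose that complex multilinear forms $f_l\to f$ have eigenvalues $0\neq\lambda_l\to0$, with eigenvectors $x=x^{(l)}$. After passing to a subsequence and relabelling, $|x_1|\geq|x_2|\geq\cdots$. Since $\lambda_l\neq0$ we can scale so that $x_m=1$. Along a further subsequence, the coordinates in some set $T\subseteq[m-1]$ tend to infinity, and the others converge to a vector $y$ with at least $m-|T|$ nonzero coordinates. For $i\notin T$, divide the $i$th eigenvalue equation by $x^T$ and pass to the limit. This gives $\nabla f_{H_T}(y)=0$, contrary to \eqref{eq:links}.

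By continuity of roots, all multilinear forms near $f$ therefore have $0$ as an eigenvalue of multiplicity $a$. The coefficients of $1,\lambda,\dots,\lambda^{a-1}$ are polynomials in the form that vanish on an open set, so they vanish identically.
\end{proof}

\section{Eigenvalues near the spectral radius}\label{sec:top}

ERH is not used in this section or the next. An example indicates what to expect.

\begin{example}
For the all-ones tensor the equations are $(\sum_jx_j)^m=\lambda x_i^m$. Every vector $z$ of $m$th roots of unity is an eigenvector, with eigenvalue $(\sum_jz_j)^m$. For $m\geq2$, changing a few coordinates of $\one$ thus produces further eigenvalues close to the spectral radius.
\end{example}

\subsection{Basics}
Put $d=\frac12\binom{n-1}m$. A multilinear form $f=\sum a_ex^e$ with $a_e\in[0,1]$ is \emph{balanced} if $|\partial_if(\one)/d-1|\leq n^{-1/4}$ for all $i$. For a complex array $b=(b_{i,T})$, indexed by vertices $i$ and $m$-sets $T\not\ni i$, put $\|b-a\|=n^{-m}\max_i\sum_T|b_{i,T}-a_{T\cup i}|$. We measure pairs $(y,\lambda)$ by the norm $\|y\|_\infty+|\lambda|/d$.

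\begin{lemma}\label{lem:ift}
There are $c,c'>0$ with the following property. Let $f$ be balanced and $\|b-a\|\leq c$. In the ball of radius $c'$ about $(\one,d)$ in the hyperplane $\sum y_i=n$, the system $\sum_Tb_{i,T}y^T=\lambda y_i^m$ has exactly one solution. It is holomorphic in $b$, and the Jacobian there is invertible. A point of the ball that satisfies each equation up to $\varepsilon n^m$ is within $O(\varepsilon)$ of the solution.
\end{lemma}

\begin{proof}
The matrix $P_{ij}=\partial_i\partial_jf(\one)/(m\partial_if(\one))$ is stochastic. If $|A|\leq n/2$, then $A$ contains at most $(\frac12+o(1))d$ sets of size $m$, because $m\geq2$. So each row of $P$ gives $A$ mass at most $1-1/(3m)$. Any two rows are therefore within $1-1/(3m)$ in total variation, and $P$ contracts the oscillation of real vectors by this factor. Hence the map
\[
L(y,\lambda)=m(P-I)y-(\lambda/d)\one,
\]
restricted to $\sum y_i=0$, has an inverse of bounded norm on $\ell^\infty$. Divide the system by $d$. Its residual at $(\one,d)$ is $O(c+n^{-1/4})$, and throughout the ball its derivative is $L+O(c+c'+n^{-1/4})$. The contraction principle applies when $c'$ is small and $c$ is much smaller.
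\end{proof}

For $\|z-\one\|_1\leq n$, the array $b_{i,T}=a_{T\cup i}z^T$ satisfies $\|b-a\|=O(\|z-\one\|_1/n)$. We obtain holomorphic functions $y(z)$ and $\Lambda(z)$ on a ball $\|z-\one\|_1<cn$, real for real $z$, such that
\begin{equation}\label{eq:weighted}
(\partial_if)(z\circ y)=\Lambda y_i^m .
\end{equation}
When $\|z-\one\|_1=o(n)$, all $y_i$ and $\Lambda/d$ are $1+o(1)$, and Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
\partial_{v_1}\cdots\partial_{v_j}\Lambda(z)=O(n^{m-j}).
\end{equation}
The vector $y$ is a critical point of $Q(y)=kf(z\circ y)/\sum_iz_iy_i^k$, with critical value $\Lambda$. Hence
\begin{equation}\label{eq:grad}
\frac{\partial\Lambda}{\partial z_v}=\frac{m\Lambda y_v^k}{\sum_iz_iy_i^k},\qquad
\frac{\partial\Lambda}{\partial a_e}=\frac{k(z\circ y)^e}{\sum_iz_iy_i^k}.
\end{equation}

A \emph{colouring} is a vector $z$ of $m$th roots of unity, and its \emph{size} $|z|$ is the number of coordinates different from $1$. If $|z|=o(n)$, then $z\circ y(z)$ is a nondegenerate eigenvector with eigenvalue $\Lambda(z)$. Distinct such colourings give distinct eigenvectors. For a balanced $k$-graph we have $\Lambda(\one)=\rho$, since $y(\one)$ is positive. Integrating \eqref{eq:grad} gives
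\begin{equation}\label{eq:first}
\Lambda(z)=\rho+\frac{md}n\Big(\sum_v(z_v-1)+o(|z|)\Big).
\end{equation}

\subsection{Typical hypergraphs}
Let $f_0$ be the form with all coefficients $1/2$, and $\Lambda_0$ its function. This function is symmetric, and $\Lambda_0(\one)=d$. For a $k$-graph $H$ put
\[
W=f-f_0,\qquad D_T=\partial_TW(\one),\qquad \xi_v=\frac{D_v}{\sqrt{d\log n}},\qquad \sigma=\frac kn\sqrt{d\log n}.
\]
W.h.p.\ the random $k$-graph has the following properties, and we then call it \emph{typical}.
\begin{enumerate}[(T1)]
\item $D_T=O(n^{(k-|T|)/2}\sqrt{\log n})$ for all $|T|\leq k$.
\item $|\partial_iW(x)|\leq n^{m-1/5}$ for all $i$ and all $x\in\C^n$ with $\|x\|_\infty\leq1$.
\item $|\xi_v|\leq1+o(1)$ for all $v$, and at least $\log n$ vertices have $\xi_v\geq1-o(1)$.
\end{enumerate}
The upper bounds follow from Hoeffding's inequality, with a net of size $n^{O(n)}$ for (T2). For the last assertion, take a set of $\lfloor n/\log n\rfloor$ vertices and count only the edges meeting it once. This changes each $\xi_v$ in the set by $o(1)$ and makes the degrees independent binomials, to which the usual tail asymptotics apply. Typical $k$-graphs are balanced.

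\begin{lemma}\label{lem:top}
Let $H$ be typical and $s$ fixed. Every eigenvector whose eigenvalue satisfies $\Re\lambda\geq(1-s/n)\rho$ is $z\circ y(z)$ for a colouring $z$ of bounded size. There are $n^{O(1)}$ such eigenvalues, counted with multiplicity, and $\rho$ is simple.
\end{lemma}

\begin{proof}
Since $|\lambda|\leq\rho$, we have $\lambda=(1+o(1))d$. Scale the eigenvector $x$ so that a coordinate of largest modulus is $1$, and let $\bar x$ be the mean of its coordinates. By (T2), $\partial_if(x)=d(\bar x^m+o(1))$. So $x_i^m=\bar x^m+o(1)=1+o(1)$ for all $i$. Thus $x$ is uniformly close to a colouring $z$. As $|\bar x|=1-o(1)$, we can rescale so that $|z|=o(n)$. Uniqueness in Lemma~\ref{lem:ift} shows that $x$ is proportional to $z\circ y(z)$. The real part of \eqref{eq:first} shows that $|z|=O(1)$, and that $z=\one$ if $\lambda=\rho$. Lemma~\ref{lem:mult} gives the multiplicities.
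\end{proof}

\begin{lemma}\label{lem:expand}
Let $H$ be typical. Then $\rho=kf(\one)/n+O(\log n)$. For colourings $z$ and sets $T$ of bounded size,
\begin{align}
(\Lambda-\Lambda_0)(z)&=\rho-d+\sigma\sum_v(z_v-1)\xi_v+o(\sigma),\label{eq:degrees}\\
\partial_T(\Lambda-\Lambda_0)(\one)&=\tfrac knD_T+O(n^{(k-3-|T|)/2}\log n).\label{eq:codegrees}
\end{align}
\end{lemma}

\begin{proof}
Let $z$ be equal to $1$ outside a set $T$ of bounded size, with $|z_v-1|\leq\sqrt n$ on $T$. The solution $y_0$ of \eqref{eq:weighted} for $f_0$ is $\one+O(n^{-1/2})$, and is constant outside $T$ by symmetry. Scale it to be $1$ there, and put $x=z\circ y_0$. We have $W(\one+w)=\sum_BD_Bw^B$, so (T1) gives
\[
W(x)=O(n^{k/2}\sqrt{\log n}),\qquad \partial_iW(x),\ W(x)-W(z)=O(n^{m/2}\sqrt{\log n}).
\]
By Lemma~\ref{lem:ift}, a multiple of $y_0$ is within $O(n^{-m/2}\sqrt{\log n})$ of $y(z)$. The function $Q$ is critical at $y(z)$, and its second derivative is $O(n^m)$ in the sup norm. Hence $\Lambda(z)=Q(y_0)+O(\log n)$. At $z=\one$ this is the first assertion. In general $Q(y_0)=\Lambda_0(z)+kW(x)/(n+O(\sqrt n))$, so
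\[
(\Lambda-\Lambda_0)(z)=\tfrac knW(z)+O(n^{(k-3)/2}\log n).
\]
Cauchy's estimates for the error on this polydisc of radius $\sqrt n$, with (T1), give both formulas.
\end{proof}

\subsection{Anti-concentration}
Define the \emph{deficit} of a vertex by $\delta_v=\max(0,1-\xi_v)$, and put $\delta(Y)=\sum_{v\in Y}\delta_v$. In a typical $k$-graph, $\delta_v=1-\xi_v+o(1)\leq2+o(1)$. Sets of small deficit are rare, which gives an economical union bound.

\begin{lemma}\label{lem:union}
Fix $s$ and $\beta>0$. To each set $Y$ of at most $s$ vertices attach boundedly many events. Suppose that for each event there is a family $E$ of at most $n^{2/3}$ $k$-sets such that the event has conditional probability at most $n^{-\beta}$, given all $a_e$ with $|e\cap Y|=1$ and $e\notin E$. Then w.h.p.\ no event attached to a set $Y$ with $\delta(Y)\leq\beta/3$ occurs.
\end{lemma}

\begin{proof}
For $v\in Y$ define $\tilde\delta_v$ like $\delta_v$, but sum $a_e-\frac12$ only over $e\notin E$ with $e\cap Y=\{v\}$. For typical $H$ we have $\tilde\delta_v=\delta_v+o(1)$ by (T1). The $\tilde\delta_v$ are independent, and Hoeffding's inequality gives $\mathbb P(\tilde\delta_v\leq t)\leq n^{-1+2t}$. So $\sum_v\tilde\delta_v\leq\beta/3+o(1)$ has probability at most $n^{-|Y|+2\beta/3+o(1)}$. Multiply by $n^{-\beta}$ and sum over $Y$.
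\end{proof}

\begin{lemma}\label{lem:low}
Fix $s$. W.h.p.\ the following holds whenever $|Y|\leq s$ and $q\geq1$. Let $\ell_1,\dots,\ell_q$ be formally nonzero integer combinations of the $D_T$ with $T\subseteq Y$ and $|T|=m$. Suppose that their coefficients are at most $s$ in modulus, and that no $D_T$ occurs in two of them. If all $|\ell_i|\leq n^{1/4}$, then $\delta(Y)>q/15$.
\end{lemma}

\begin{proof}
Condition on all $a_e$ with $|e\cap Y|\neq m$. Up to constants, the $D_T$ become independent binomials with $n-|Y|$ trials. The event then has probability $O(n^{-q/4})$. Apply Lemma~\ref{lem:union} with $\beta=q/5$.
\end{proof}

Put $\omega=\exp(2\pi\mathrm i/m)$. Let $z_{S,\zeta}$ be the vector equal to $\zeta$ on $S$ and to $1$ elsewhere, and let $F(S)=\Lambda(z_{S,\omega})$. In a family of sets, a vertex is \emph{private} if it lies in exactly one member. The next proof uses the decoupling of characteristic functions employed by Berkowitz \cite{Ber}.

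\begin{lemma}\label{lem:fine}
Put $C_0=8m^2+1$, and fix $s$, $M$ and $B\geq C_0$. Let $S_1,\dots,S_M$ be sets of size at most $s$, with private vertices $v_i\in S_i$. There is a family $E$ of at most $n^{2/3}$ $k$-sets with the following property. Given all $a_e$ with $e\notin E$, the probability that $H$ is typical and $(\Re F(S_i))_i$ lies in a given cube of side $n^{-B}$ is at most $n^{(C_0-B)M}$.
\end{lemma}

\begin{proof}
Choose $L=\lceil\log^2n\rceil$ \emph{centres} outside $Y=\bigcup S_i$. For each centre $w$, let $E$ contain $\lceil B+3\rceil\lceil\sqrt n\rceil$ \emph{plain} $k$-sets through $w$ and, for each $i$, another $\lceil\sqrt n\rceil$ through $w$ and $v_i$. All remaining vertices of these sets are taken distinct and outside $Y$ and the centres. We may assume that some outcome on $E$ is typical. Then all choices of $a_e\in[0,1]$ on $E$ give balanced forms. By (F4), it suffices to show for every fixed $A$ that
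\begin{equation}\label{eq:char}
\E\,\ee^{\mathrm i\Phi}=O(n^{-A}),\qquad\text{where }\Phi=\sum_i\theta_i\Re F(S_i)\text{ and }n^{8m^2}\leq\|\theta\|_\infty\leq n^B .
\end{equation}

For $e\in E$, the number $\kappa=\sum_l\theta_l\Re z_{S_l,\omega}^e$ equals $\sum_l\theta_l$ if $e$ is plain, and $\sum_l\theta_l+\theta_i(\Re\omega-1)$ if $v_i\in e$. For one of these $M+1$ types, which we call \emph{marked}, $|\kappa|\asymp\|\theta\|_\infty$. Choose the integer $r$ such that
\[
\alpha:=\|\theta\|_\infty n^{-1-m(r-1)}\in(n^{-2m},n^{-m}],
\]
and put $N=\lceil\alpha^{-2/r}\rceil$. Then $8m\leq r\leq B+3$ and $n^{2m/r}\leq N\leq\lceil\sqrt n\rceil$. At each centre $w$ take disjoint blocks $E_{w,1},\dots,E_{w,r}$ of $N$ sets, with the last block marked and the others plain. Condition on everything else, and put $t_e=a_e-\frac12$.

By \eqref{eq:grad}, $\partial\Lambda/\partial a_e=O(1/n)$, even after boundedly many coefficients are moved by complex amounts up to $cn^m$. So the derivatives of $\Phi$ of order $j\geq1$ are $O(\alpha n^{-m(j-r)})$. As $|E|\leq n^{2/3}$, we may replace $\Phi$ in \eqref{eq:char} by its Taylor polynomial at $t=0$ of a large fixed degree.

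For $e_b\in E_{w_b,b}$ and $z=z_{S_l,\omega}$, we claim that at $t=0$
\begin{equation}\label{eq:mixed}
\frac{\partial^r\Lambda(z)}{\partial a_{e_1}\cdots\partial a_{e_r}}=\frac k{nd^{r-1}}\Big(c_rz^{e_r}\,1_{\{w_1=\dots=w_r\}}+O(n^{-1/4})\Big),\qquad c_r=\prod_{j=0}^{r-2}\Big(\frac1m-j\Big)\neq0 .
\end{equation}
To see this, add $du_b$ to $a_{e_b}$ for $b<r$, where $|u_b|\leq c$. Let $\tilde y$ be the solution near $\one$ of
\[
\tilde y_i^m=1+\sum_{b<r,\ e_b\ni i}u_b\,\tilde y^{e_b\setminus i}.
\]
It differs from $\one$ in boundedly many coordinates, and $(\tilde y,d)$ solves \eqref{eq:weighted} up to $O(n^{m-1/4})$. Lemma~\ref{lem:ift} and \eqref{eq:grad} give $\partial\Lambda/\partial a_{e_r}=\frac kn(z^{e_r}\tilde y_{w_r}+O(n^{-1/4}))$. Modulo the $u_b^2$ we have $\tilde y_w=(1+\sum_{b<r,\,w_b=w}u_b)^{1/m}$. Extracting the coefficient of $u_1\cdots u_{r-1}$ by Cauchy's formula proves \eqref{eq:mixed}.

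Group the variables according to $b\in[r]$, and let $t'$ be an independent copy of $t$. Applying Cauchy--Schwarz $r$ times gives $|\E\,\ee^{\mathrm i\Phi}|^{2^r}\leq|\E\,\ee^{\mathrm i\Psi}|$, where $\Psi$ is the alternating sum of $\Phi$ over the $2^r$ ways of choosing $t$ or $t'$ in each group. Monomials that miss a group cancel. Therefore
\[
\Psi=\alpha'\sum_w\prod_{b=1}^rZ_{w,b}+R,\qquad Z_{w,b}=\sum_{e\in E_{w,b}}(t_e-t'_e),\qquad|\alpha'|\asymp N^{-r/2}.
\]
A form of degree $j$ in $V$ independent signs with coefficients $O(\beta)$ has $L^2$ norm $O(\beta V^{j/2})$. Here $V=O(LN)$. The coefficients of $R$ are $O(\alpha n^{-1/4})$ in degree $r$ and $O(\alpha n^{-m(j-r)})$ in degree $j>r$. Hence $\|R\|_2\leq n^{-1/5}$.

By (F5), replacing $\ee^{\mathrm iR}$ by the first $q$ terms of its power series costs $O(n^{-q/5})$ in $L^1$. The result is a polynomial of bounded degree whose coefficients have absolute sum $n^{O(1)}$. Each monomial involves boundedly many centres. Every other centre contributes an independent factor $\E\exp(\mathrm i\alpha'\prod_bZ_{w,b})$. This factor has modulus at most $1-c$ by the central limit theorem, since a product of independent Gaussians has a density. Thus $|\E\,\ee^{\mathrm i\Psi}|\leq n^{O(1)}(1-c)^L+O(n^{-q/5})$. Taking $q$ large proves \eqref{eq:char}.
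\end{proof}

\begin{proposition}\label{prop:grid}
For each $b>0$ there is $j=j(k,b)$ such that, for every fixed $s$, w.h.p.\ no family of sets $S_a$, $a\in[2j]^j$, has all of the following properties. Each $S_a$ has size at most $s$, deficit at most $b$, and a private vertex. The alternating sum of $F(S_a)$ over the corners of every $j$-dimensional box in $[2j]^j$ has modulus at most $n^{m+1-j}$.
\end{proposition}

\begin{proof}
Put $M=(2j)^j$ and $B=j-m-1$. A function on the grid is determined linearly by these alternating sums and by its values at the points with some coordinate equal to $1$. There are at most $M/2$ such points. So the admissible vectors $(\Re F(S_a))_a$ lie in $O(n^{(B+m)M/2})$ cubes of side $n^{-B}$. By Lemma~\ref{lem:fine}, the conditional probability that $H$ is typical and one of these cubes is hit is $O(n^{(C_0+m/2-B/2)M})$. This is at most $n^{-3bM}$ if $j$ is large in terms of $k$ and $b$. Apply Lemma~\ref{lem:union} to $Y=\bigcup S_a$.
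\end{proof}

\section{Reconstruction}\label{sec:rec}

We now prove Theorem~\ref{thm:rigid}. Put $K=75m+k$, $b=2K+1$, $j=j(k,b)$ and $q=15(4b+1)$. Let $t$ be a sufficiently large constant, and put $s=3m(t+K)$. Suppose that $H$ is typical and satisfies Lemma~\ref{lem:low} and Proposition~\ref{prop:grid} for a sufficiently large size bound. Let $H'$ be as in the theorem. Primes mark the objects belonging to $H'$, while $D_T$, $\xi_v$ and $\delta$ always refer to $H$.

\subsection{Matching the eigenvalues}
The hypothesis gives $\rho(H')=\rho$, and Lemma~\ref{lem:expand} gives $kf'(\one)=n\rho+O(n\log n)$. Test the variational formula for $\rho(H')$ on the vector obtained from $\one$ by adding $h$ to coordinate $v$. This yields
\[
kh\,\partial_vf'(\one)\leq\rho\big((1+h)^k-1\big)+O(n\log n).
\]
Taking $h=\pm n^{-1/3}$ shows that $H'$ is balanced. So $\Lambda'$ is defined and satisfies \eqref{eq:weighted}--\eqref{eq:first}. By Lemmas~\ref{lem:mult} and \ref{lem:top}, there is an injection $z\mapsto z^*$ from colourings of size at most $t+K$ to colourings of bounded size, such that $\Lambda'(z)=\Lambda(z^*)$.

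\begin{lemma}\label{lem:match}
After relabelling $H'$, there is an injective, size-preserving map $\pi$ on the sets of size at most $t+K$ such that
\[
F'(S)=F(\pi(S)),\qquad\delta(\pi(S))=\delta(S)+o(1).
\]
\end{lemma}

\begin{proof}
We first show that $z_{S,\zeta}^*=z_{S',\zeta}$ with $|S'|=|S|$, for every $m$th root of unity $\zeta\neq1$. Put $P_l(z)=\sum_v(z_v-1)^l$. These sums take boundedly many values, so \eqref{eq:first} gives $P_1(z^*)=P_1(z)$. This settles $\zeta=\omega$, because $\omega-1$ spans an extreme ray of the cone generated by the numbers $\zeta-1$. In particular it settles $m=2$.

For fixed $J$, Taylor's formula and \eqref{eq:cauchy} give real numbers $c_l(S)$ with
\begin{equation}\label{eq:taylor}
(\Lambda'-\Lambda_0)(z_{S,\zeta})=\rho-d+\sum_{l=1}^Jc_l(S)(\zeta-1)^l+O(n^{m-J-1}).
\end{equation}
Let $m\geq3$. Then $\sigma=o(n^{m-2})$, and $\omega-1$ and $(\omega-1)^2$ are independent over $\mathbb R$. Comparing \eqref{eq:taylor} for $J=2$ and $\zeta=\omega$ with \eqref{eq:degrees}, we get $c_1(S),c_2(S)=o(n^{m-2})$. Hence $\Lambda_0(z)=\Lambda_0(z^*)+o(n^{m-2})$ for every $z=z_{S,\zeta}$. By symmetry, on colourings of bounded size,
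\[
\Lambda_0=d+\alpha_1P_1+\alpha_2P_1^2+\beta P_2+O(n^{m-3}),\qquad2\beta=\partial_v(\partial_v-\partial_u)\Lambda_0(\one)\quad(u\neq v).
\]
Subtracting equations $u$ and $v$ of \eqref{eq:weighted} for $f_0$ and differentiating gives $\partial_v(y_v-y_u)=-1/n$ at $\one$. So $2\beta=-kmd/n^2$ by \eqref{eq:grad}, and therefore $P_2(z^*)=P_2(z)$. On colourings, $\sum_v|z_v-1|^2|z_v-\zeta|^2$ is a function of $P_1$ and $P_2$. It vanishes at $z$, hence at $z^*$. Together with $P_1(z^*)=P_1(z)$, this proves the first assertion.

Define $\pi$ by $z^*_{S,\omega}=z_{\pi(S),\omega}$. Relabel $H'$ so that $\pi$ fixes all singletons. For any $m\geq2$, take $J=\lceil m/2\rceil$ in \eqref{eq:taylor}, so that the error is $o(\sigma)$. The polynomial $G(\zeta)=\sum_{l\leq J}c_l(S)(\zeta-1)^{l-1}$ has real coefficients and degree less than $m/2$. By the first assertion and \eqref{eq:degrees}, its imaginary part is $o(\sigma)$ at every $m$th root of unity. Discrete Fourier inversion shows that its nonconstant coefficients are $o(\sigma)$. Thus
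\[
\sigma\sum_{v\in\pi(S)}\xi_v=G(\omega)+o(\sigma)=G(1)+o(\sigma)=c_1(S)+o(\sigma).
\]
Since $c_1(S)=\sum_{v\in S}c_1(\{v\})$, the statement about deficits follows.
\end{proof}

\subsection{Matching the vertices}
We use vertices of nearly maximal degree as anchors, an idea familiar from \cite{BES}.

\begin{proposition}\label{prop:local}
For every $U\subseteq[n]$ with $|U|\leq K$ there is an injection $\phi_U:U\to[n]$ such that $\delta_{\phi_U(u)}=\delta_u+o(1)$ for $u\in U$, and
\begin{equation}\label{eq:match}
\partial_T\Lambda'(\one)=\partial_{\phi_U(T)}\Lambda(\one)+O(n^{m-|T|-1})\qquad(T\subseteq U).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a canonical grid.} By (T3), choose disjoint sets $R_1,\dots,R_t$ outside $U$, of large constant size, whose vertices have deficit $o(1)$. We regard $X\in\prod R_i$ also as a $t$-set. For $A\subseteq U$ we have $\delta(\pi(X\cup A))\leq b$. List the elements of $\pi(X\cup A)$ in increasing order. As $A$ varies, this defines a set $\mathcal V$ of at most $2^K(t+K)$ functions $v:\prod R_i\to[n]$.

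By the product Ramsey theorem \cite{GRS}, we can shrink each $R_i$ to size $2j$ so that the truth of $v(X)=\tilde v(\tilde X)$ depends only on $v,\tilde v$ and the signs of the $X_i-\tilde X_i$. Suppose that such an equality holds with $X_i\neq\tilde X_i$. We can take these two entries at opposite ends of $R_i$ and then move either one. This shows that neither $v$ nor $\tilde v$ depends on coordinate $i$. Let $I_v$ be the set of coordinates on which $v$ depends. It follows that $v$ is an injective function of $X_{I_v}$, and that two members of $\mathcal V$ either coincide or have disjoint images.

We have $|I_v|<j$. Otherwise, vary $j$ coordinates in $I_v$, with $A$ fixed so that $v(X)\in\pi(X\cup A)$. These sets have private vertices $v(X)$. The $j$-fold differences of $F(\pi(X\cup A))=F'(X\cup A)$ are $O(n^{m-j})$ by \eqref{eq:cauchy}. This contradicts Proposition~\ref{prop:grid}.

\emph{Step 2: second differences vanish.} View the pairs $(X,A)$ as a grid with $t+|U|$ coordinates, and let $\Pi(X,A)\in\{0,1\}^n$ be the indicator of $\pi(X\cup A)$. Fix a rectangle in two coordinates of this grid. Let $\psi$ be the alternating sum of $\Pi(c)$ over its four corners $c$. We claim that $\psi=0$.

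For each other coordinate $i\in[t]$ choose a second value in $R_i$. Changing to this value at the corner $c$ adds a vector $\varphi_{c,i}$ to $\Pi(c)$. This vector is nonzero and has coordinate sum zero. Its positive and negative parts have the same deficit up to $o(1)$, by Lemma~\ref{lem:match}. Since $|I_v|<j$, we get $\sum_{c,i}\delta(\supp\varphi_{c,i})\leq8jb+o(1)$.

Choose a set $J$ of $qm$ of these coordinates at random. The probability that some $I_v$ meets $J$ twice is $O(1/t)$. So is the expected deficit of $Y_0=\bigcup_{c,\,i\in J}\supp\varphi_{c,i}$. These constants are independent of $t$. Hence we can fix $J$ so that no $I_v$ meets it twice and $\delta(Y_0)\leq1/15$. The changes in the coordinates of $J$ then act additively on $\Pi$, and $\varphi_{c,i}$ and $\varphi_{c',i'}$ have disjoint supports for $i\neq i'$.

Let $\mathcal D$ be the $m$th differential of $\Lambda$ at $\one$. Let $\varphi_1,\dots,\varphi_m$ be bounded integer vectors with disjoint supports of bounded size, one of them with sum zero. By \eqref{eq:codegrees} and the symmetry of $\Lambda_0$,
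\[
\mathcal D[\varphi_1,\dots,\varphi_m]=\tfrac kn\big(\ell(\varphi_1,\dots,\varphi_m)+O(\log n)\big),\qquad
\ell=\sum_{v_1,\dots,v_m}\varphi_1(v_1)\cdots\varphi_m(v_m)D_{\{v_1,\dots,v_m\}}.
\]
On colourings of bounded size, $\Lambda$ and $\Lambda'$ equal their Taylor polynomials of degree $m$ up to $O(1/n)$. So the difference of $F'$ in $m$ coordinates $i_1,\dots,i_m\in J$ is the same at all four corners, up to $O(1/n)$. At the corner $c$ it equals $(\omega-1)^m\mathcal D[\varphi_{c,i_1},\dots,\varphi_{c,i_m}]+O(1/n)$, because $F'=F\circ\pi$. The four values of $\ell$ thus agree up to $O(\log n)$.

By Lemma~\ref{lem:low}, applied to $Y_0$ and a single combination, they agree formally. So $\varphi_{c,i_1}\otimes\dots\otimes\varphi_{c,i_m}$ is independent of $c$, and $\varphi_{c,i}=\pm\varphi_{c',i}$. The sign is positive, since a vertex $v(X)$ with $i\in I_v$ determines $X_i$. Write $\varphi_i$ for this common vector. All $\Pi(c)$ agree on its support, so $\psi$ vanishes there.

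Now take the $(m+1)$-fold difference along the two sides of the rectangle and $m-1$ coordinates of $J$. For $F'$ it is $O(1/n)$. For $F\circ\pi$ it is $(\omega-1)^m\mathcal D[\psi,\varphi_{i_1},\dots,\varphi_{i_{m-1}}]+O(1/n)$, since an $(m-1)$-fold difference of a polynomial of degree $m$ is affine. Hence $\ell(\psi,\varphi_{i_1},\dots,\varphi_{i_{m-1}})=O(\log n)$. If $\psi\neq0$, then $q$ disjoint choices of the $m-1$ coordinates give $q$ nonzero combinations with no common term. But $\delta(Y_0\cup\supp\psi)\leq4b+1=q/15$, contrary to Lemma~\ref{lem:low}.

\emph{Step 3: conclusion.} By Step 2, each entry of $\Pi$ is a sum of functions of one grid coordinate. As it takes only the values $0$ and $1$, it depends on at most one coordinate. For $i\in[t]$, the number of vertices of $\pi(X)$ whose entry depends on coordinate $i$ is constant, because $\pi$ preserves size. It is positive, because $\pi$ is injective. Since $|\pi(X)|=t$, these vertices exhaust $\pi(X)$. Consequently each $u\in A$ removes no vertex and adds exactly one vertex $\phi_U(u)$, so that
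\[
\pi(X\cup A)=\pi(X)\sqcup\phi_U(A).
\]
Take the alternating sum of $F'(X\cup A)=F(\pi(X)\cup\phi_U(A))$ over $A\subseteq T$ and use \eqref{eq:cauchy}. This gives \eqref{eq:match}. The assertion on deficits follows from Lemma~\ref{lem:match}.
\end{proof}

Fix a set $U_0$ of $75m$ vertices of deficit $o(1)$. Let $\phi,\tilde\phi$ be the injections attached to two sets $U,\tilde U\supseteq U_0$. By \eqref{eq:match} and \eqref{eq:codegrees}, $D_{\phi(T)}-D_{\tilde\phi(T)}=O(\log n)$ for all $m$-sets $T\subseteq U\cap\tilde U$. For $T\subseteq U_0$, Lemma~\ref{lem:low} gives $\phi(T)=\tilde\phi(T)$. Hence $\phi=\tilde\phi$ on $U_0$.

Suppose that $\phi(u)\neq\tilde\phi(u)$ for some $u\in U\cap\tilde U$. Join $u$ to $75$ disjoint $(m-1)$-subsets of $U_0$. This gives $75$ combinations as in Lemma~\ref{lem:low}, on a set of deficit at most $4+o(1)$, which is impossible. So the maps $\phi_U$ with $U\supseteq U_0$ glue to a permutation of $[n]$. Relabelling $H'$ by it, we obtain
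\begin{equation}\label{eq:close}
\partial_T(\Lambda'-\Lambda)(\one)=O(n^{m-|T|-1})\qquad(|T|\leq k).
\end{equation}

\subsection{Matching the edges}
Put $u_i(z)=(n\,\partial_i\Lambda(z)/(md))^{1/k}$, with the root near $1$, and $x(z)=z\circ u(z)$. By \eqref{eq:grad}, $u$ is proportional to $y$. Hence
\begin{equation}\label{eq:invert}
(\partial_if)(x)=\Lambda u_i^m,\qquad(\partial_if')(x')=\Lambda'(u'_i)^m .
\end{equation}
All derivatives below are taken at $z=\one$. Let $B$ be a set of at most $m$ vertices. By \eqref{eq:cauchy}, $\partial_Bu_i$ and $\partial_Bu'_i$ are $O(n^{-|B|})$. By \eqref{eq:close}, their difference is $O(n^{-|B|-1})$ if $i\notin B$. It follows that
\[
\|\partial_Bx\|_1=O(n^{1-|B|}),\qquad\|\partial_B(x-x')\|_1=O(n^{-|B|}).
\]
Moreover $x(\one)=\one+o(1)$ in the sup norm. By \eqref{eq:codegrees} for pairs, $\partial_vx=\mathbf e_v+\beta\one+o(1)$ in $\ell^1$, where $\mathbf e_v$ is the coordinate vector and $\beta=O(1/n)$.

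Let $g=f'-f$, and let $i\notin B$ with $|B|=l-1$. Apply $\partial_B$ to the two identities in \eqref{eq:invert} and subtract. Since $f'$ has bounded coefficients, the estimates above give
\begin{equation}\label{eq:g}
\partial_B\big[(\partial_ig)(x(z))\big]=O(n^{k-l-1}).
\end{equation}

We show by induction on $l=1,\dots,k$ that $\partial_Tg(\one)=o(n^{k-l})$, uniformly for $|T|=l$. The left side of \eqref{eq:g} is the sum, over partitions $B=B_1\sqcup\dots\sqcup B_a$, of the terms
\[
\nabla^a\partial_ig(x(\one))[\partial_{B_1}x,\dots,\partial_{B_a}x].
\]
Replacing $x(\one)$ by $\one$ costs $o(n^{k-l})$. The terms with $a<l-1$ are then $o(n^{k-l})$ by induction. In the remaining term substitute $\partial_vx=\mathbf e_v+\beta\one+o(1)$. By Euler's identity, contraction with $\one$ produces a derivative of lower order. So the terms containing $\beta$ are also $o(n^{k-l})$. What is left is $\partial_{B\cup\{i\}}g(\one)$, and the induction is complete.

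For $l=k$ we find that the integer coefficients of $g$ are $o(1)$. Thus $H'=H$. With the count in Lemma~\ref{lem:top}, this proves Theorem~\ref{thm:rigid}. \qed

\section{Final remarks}

\subsection{The degree of the spectral radius}
Let $k=3$ and assume \eqref{eq:links}. The eigenvectors of $0$ are then the $n$ coordinate points. They are nondegenerate because the vertex links have nonsingular adjacency matrices. So $0$ has multiplicity $n$ by Lemma~\ref{lem:mult}. Under ERH, the spectral radius of almost every $3$-graph is therefore an algebraic integer of degree exactly $n(2^{n-1}-1)$.

\subsection{The hypotheses}
The bound on the number of vertices in Theorem~\ref{thm:main} is needed, since adding a component preserves every eigenvalue. Nothing here applies to graphs: Lemma~\ref{lem:count} needs $m\geq2$, and for $m=1$ there are no nontrivial colourings. We have not been able to prove Theorem~\ref{thm:main} without ERH. The proof needs the prime ideal theorem for primes of size $\ee^{O(n)}$, in fields whose discriminants may be doubly exponential in $n$.

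\end{document}
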